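# Coinduction Up to Context from Congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, Petrişan, Pous and Rot proved that coinduction up to context is sound when the distributive law defining the contexts lifts to the fibration of predicates. We study when this hypothesis can be weakened to one of its consequences, namely that the coinductive predicate is a congruence. For a predicate that is defined by a lifting and contains a point, congruence confines all proofs up to context to stage $\omega+1$ of the final sequence. This bound is attained for all finitary and all polynomial functors on sets. For relations defined by simulation games, no bound on the final sequence is needed. In particular, for an arbitrary GSOS specification, weak bisimulation up to context is sound in all models if and only if weak bisimilarity is a congruence in all models. Here the contextual closure need not lie below any compatible function. The corresponding statement for branching bisimilarity is false.

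## 1. Introduction

### 1.1 Up to context

To prove that a property $R$ lies below the greatest fixed point $\nu$ of a monotone function $B$, one may check that $R\le B(R)$. When states are built from operations, it is often much easier to check $R\le B(C(R))$, where $C$ closes $R$ under contexts. The question is whether this still implies $R\le\nu$.

Building on Hermida and Jacobs [12], Bonchi, Petrişan, Pous and Rot [4, 6] treat this question in a bifibration. The system is a bialgebra $(X,\alpha,\xi)$ for a distributive law $\lambda\colon TF\Rightarrow FT$, and liftings $\overline F,\overline T$ determine
$$B=\xi^*\circ\overline F,\qquad C=\textstyle\coprod_\alpha\circ\,\overline T. \tag{$\dagger$}$$
Their main result [4, Theorem 2], which we call the *lifting theorem*, states that if $\lambda$ lifts to $\overline T\,\overline F\Rightarrow\overline F\,\overline T$, then $C$ is compatible: $CB\le BC$. It follows both that $C$ is sound and that $\nu$ is a *congruence*, that is, $C\nu\le\nu$.

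Congruence is thus necessary for the conclusion of the lifting theorem. Without a distributive law it does not imply soundness, as operators with lookahead show [18, 20]. We ask whether it does when there is a law.

### 1.2 Lifting distributive laws

Later work supplies conditions under which $\lambda$ lifts: for Wasserstein liftings [3], Kantorovich liftings [7] and codensity liftings [14]. Pous and Rot [17] take another route for bisimilarity and polynomial functors. They show that the contextual closure of a causal algebra lies below the *companion*, the greatest compatible function [15, 16].

Whether a law lifts depends on the form of its rules. Take constants $0$ and $\mathbf b\xrightarrow{b}0$. Let $f(z)\xrightarrow{c}\mathbf b$ if $z$ has an $a$-transition, and $f(z)\xrightarrow{c}0$ otherwise. Then $f$ preserves similarity. Yet the law does not lift, because the canonical lifting of the term functor never relates the distinct constants $0$ and $\mathbf b$.

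### 1.3 Weak bisimilarity

For weak bisimilarity, [4, Proposition 5] requires a positive GSOS specification of which both the strong and the saturated system are models. The second requirement was relaxed to *lax* models in [5]. This covers the simply cool format of Bloom and van Glabbeek [2, 9], as well as the congruence criteria of Tsampas et al. [23]. Erkens, Rot and Luttik [8] treat delay, $\eta$- and branching bisimilarity similarly. All these results impose sufficient conditions on the specification and establish a form of compatibility.

### 1.4 Contributions and Applications

Section 3 concerns the functions $(\dagger)$. If $\nu$ contains a point and is a congruence on the final coalgebra, then every invariant up to context lies below stage $\omega+1$ of the final sequence. For finitary and polynomial functors, some law attains this bound (Theorem 1). For these functors, *congruence can replace the lifting hypothesis exactly when that stage equals $\nu$*. When the sequence converges at $\omega$, we also show that the lifting theorem is complete: the companion is one of its instances (Theorem 2).

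Section 4 removes the convergence requirement for relations defined by simulation games, for arbitrary functors and laws (Theorem 3). Its main application, in Section 5, is the following.

> For every GSOS specification, possibly with negative premises, weak bisimulation up to context is sound in all models if and only if weak bisimilarity is a congruence in all models.

The technique may then be combined with expansion. The equivalence also holds for delay bisimilarity, and the soundness direction extends to probabilistic automata. We show that in this generality $C$ need not lie below the companion, so the result cannot be obtained by proving compatibility with the weak bisimulation game. For branching and $\eta$-bisimilarity, congruence does not imply soundness.

Unlike the lifting theorem, our results assume a final coalgebra and fibres that are complete lattices. All the examples of [4] have these properties.

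## 2. Preliminaries

We fix a bifibration $p\colon\mathcal E\to\mathcal B$ whose fibres $\mathcal E_X$ are complete lattices and whose base has finite products. The standard examples are predicates, $\mathsf{Pred}\to\mathsf{Set}$, and binary relations, $\mathsf{Rel}\to\mathsf{Set}$. For $f\colon X\to Y$, $P\in\mathcal E_X$ and $Q\in\mathcal E_Y$, we write $f\colon P\to Q$ when $P\le f^*Q$, or equivalently $\coprod_fP\le Q$. Such arrows compose.

A *lifting* $\overline F$ of an endofunctor $F$ sends $\mathcal E_X$ to $\mathcal E_{FX}$ in such a way that $f\colon P\to Q$ implies $Ff\colon\overline FP\to\overline FQ$. It is a *fibration map* if $\overline Ff^*=(Ff)^*\overline F$ for all $f$.

A *law* is either a distributive law $TF\Rightarrow FT$, or an abstract GSOS specification with free monad $T$. Both give a natural transformation $\lambda\colon T(F\times\mathrm{Id})\Rightarrow FT$. We call their bialgebras *models*. A model $(X,\alpha,\xi)$ satisfies
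$$\xi\circ\alpha=F\alpha\circ\lambda_X\circ T\langle\xi,\mathrm{id}\rangle .$$
We assume that $F$ has a final coalgebra $(Z,\zeta)$. It extends uniquely to a model, the *final model*, and the coalgebra morphism from any model to $Z$ is an algebra morphism [13, 24].

Given liftings and a model, $B$ and $C$ are defined by $(\dagger)$. An element $P$ is *closed* if $CP\le P$, that is, if $\alpha\colon\overline TP\to P$. Meets of closed elements are closed.

Let $A,b$ be monotone functions on a complete lattice. An *invariant up to $A$* is an $R$ with $R\le bAR$. We call $A$

- *sound* for $b$ if every invariant up to $A$ lies below $\nu b$;
- *$b$-compatible* if $Ab\le bA$;
- *$b$-respectful* if $A(R\wedge bR)\le bAR$ for all $R$.

Compatible functions are respectful. A respectful function satisfies $A(\nu b)\le\nu b$ and, by induction on $n$,
$$A(b^n\top)\le b^n\top. \tag{1}$$

## 3. Up to Context in a Fibration

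In this section we fix a lifting $\overline F$ and work in the fibre above $Z$, with $\nu=\nu B$. Define $\pi_n\colon Z\to F^n1$ by $\pi_0={!}$ and $\pi_{n+1}=F\pi_n\circ\zeta$. With $\top_1$ the top element of $\mathcal E_1$, put
$$W_n=\overline F^{\,n}\top_1,\qquad c_n=\pi_n^*W_n,\qquad c_\omega=\bigwedge_n c_n .$$
For a fibration map, $c_n=B^n\top$, so that $c_\omega$ and $Bc_\omega$ are stages $\omega$ and $\omega+1$ of the final sequence of $B$ (compare [11]).

We call $\overline F$ *pointed* if there is $z_0\colon1\to Z$ with $z_0\colon\top_1\to\nu$. In $\mathsf{Pred}$ this says that $\nu$ is nonempty. In $\mathsf{Rel}$ it says that some behaviour is related to itself.

Over $\mathsf{Set}$, we call $Z$ *separated* if the $\pi_n$ are jointly injective. This holds for finitary functors [25], and for functors preserving limits of $\omega^{op}$-chains, such as polynomial functors of arbitrary arity.

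### 3.1 Soundness from Congruence

**Theorem 1.** *Let $\overline F$ be a pointed lifting.*

1. *For every law and every lifting $\overline T$ for which $\nu$ is closed, every $c_n$ is closed, and every invariant up to $C$ lies below $Bc_\omega$.*
2. *If $\mathcal B=\mathsf{Set}$ and $Z$ is separated, there are a distributive law and a lifting $\overline T$ for which $\nu$ is closed and $Bc_\omega$ is an invariant up to $C$.*

*Proof.* (1) We first recall that $\alpha$ is causal in the sense of [17]: there are maps $\alpha_n$ with
$$\pi_n\circ\alpha=\alpha_n\circ T\pi_n. \tag{2}$$
For $n=0$ this is trivial. Since $\pi_n=F^n{!}\circ\pi_{n+1}$, naturality of $\lambda$ gives the induction step:
$$\pi_{n+1}\alpha=F\alpha_n\circ FT\pi_n\circ\lambda\circ T\langle\zeta,\mathrm{id}\rangle=F\alpha_n\circ\lambda\circ T\langle\mathrm{id},F^n{!}\rangle\circ T\pi_{n+1}.$$

Next, $\nu=\zeta^*\overline F\nu$ gives $\zeta\colon\nu\to\overline F\nu$ and $\zeta^{-1}\colon\overline F\nu\to\nu$. Put $\sigma_0=z_0$ and $\sigma_{n+1}=\zeta^{-1}\circ F\sigma_n$. By induction,
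$$\pi_n\colon\nu\to W_n,\qquad\sigma_n\colon W_n\to\nu,\qquad\pi_n\sigma_n=\mathrm{id}.$$
The map $r_n=\sigma_n\pi_n$ cuts a behaviour at depth $n$ and continues with $z_0$. It satisfies
$$r_n\colon c_n\to\nu,\qquad \pi_nr_n=\pi_n,\qquad\zeta\circ r_{n+1}=Fr_n\circ\zeta. \tag{3}$$
As $\nu$ is closed, we have a composite
$$\overline Tc_n\xrightarrow{Tr_n}\overline T\nu\xrightarrow{\ \alpha\ }\nu\xrightarrow{\ \pi_n\ }W_n .$$
By (2) and (3), its underlying map is $\pi_n\alpha$. Hence $\alpha\colon\overline Tc_n\to c_n$, so $c_n$ is closed.

Finally, $Bc_n\le c_{n+1}$, since $F\pi_n\circ\zeta\colon Bc_n\to\overline Fc_n\to W_{n+1}$. Let $R\le BCR$. We have $R\le c_0=\top$, and $R\le c_n$ implies $R\le BCc_n\le c_{n+1}$. Thus $R\le c_\omega$, and $R\le BCc_\omega\le Bc_\omega$.

(2) Let $P=Bc_\omega$. If $P\le\nu$, then $P=\nu$ because $\nu\le c_\omega$, and the identity law with the identity lifting will do. Suppose that $P\not\le\nu$. Let
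$$T_0X=Z+\coprod_{k\ge0}(F^kX)^Z\times Z,$$
with left injection $\mathrm{in}\colon Z\to T_0X$. For $h\colon Z\to F^kX$, write $j_{k,h}(z)=(k,h,z)$. Define $\lambda_0\colon T_0FX\to FT_0X$ by $\lambda_0\circ\mathrm{in}=F\mathrm{in}\circ\zeta$ and, for $h\colon Z\to F^{k+1}X$,
$$\lambda_0\circ j_{k,h}=\begin{cases}Fj_{k+1,h}\circ\zeta&\text{if }F^{k+1}{!}\circ h=\pi_{k+1},\\ F\mathrm{in}\circ\zeta\circ r_0&\text{otherwise.}\end{cases} \tag{4}$$
This is natural in $X$, since replacing $h$ by $F^{k+1}f\circ h$ does not affect the test.

For $h\colon Z\to Z$, let $d(h)=\sup\{n\mid\pi_nh=\pi_n\}$, and put $r_\infty=\mathrm{id}$. Let $\zeta_k\colon Z\to F^kZ$ be the bijection $F^{k-1}\zeta\circ\dots\circ\zeta$, so that $F^k{!}\circ\zeta_k=\pi_k$. We claim that the algebra of the final model is given by
$$\alpha\circ\mathrm{in}=\mathrm{id},\qquad\alpha\circ j_{k,\zeta_kh}=r_{\max(d(h)-k,\,0)}. \tag{5}$$
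Indeed, $T_0\zeta$ sends $(k,\zeta_kh,z)$ to $(k,\zeta_{k+1}h,z)$, on which the test in (4) succeeds exactly when $k<d(h)$. By the last equation of (3), the map (5) therefore satisfies $\zeta\alpha=F\alpha\circ\lambda_0\circ T_0\zeta$. This equation determines $\alpha$.

Now put
$$\overline TR=\bigvee_{h\colon P\to R}\textstyle\coprod_{j_{0,h}}c_\omega .$$
This is a lifting of $T_0$, because $T_0f\circ j_{0,h}=j_{0,fh}$ and direct images preserve joins. By (5),
$$CR=\bigvee_{h\colon P\to R}\textstyle\coprod_{r_{d(h)}}c_\omega .$$
No arrow $h\colon P\to\nu$ is the identity, so separation makes $d(h)$ finite for every such $h$. Then (3) gives $C\nu\le\nu$. On the other hand, $h=\mathrm{id}$ gives $CP\ge c_\omega$, whence $P\le BCP$. ∎

**Corollary 1.** *Let $\overline F$ be a pointed fibration map with $B^{\omega+1}\top=\nu$. For any law and any $\overline T$, if $\nu$ is closed in the final model, then $C$ is sound in every model. Over $\mathsf{Set}$ with $Z$ separated, this conclusion fails for every pointed fibration map with $B^{\omega+1}\top\ne\nu$.*

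*Proof.* Let $f\colon X\to Z$ be the morphism from a model, and write $B_X,C_X$ for the functions $(\dagger)$ on $X$. As $f$ preserves both structures, $f\colon R\to R'$ implies $f\colon B_XC_XR\to BCR'$. So if $R$ is an invariant up to $C_X$, then $\coprod_fR$ is one up to $C$, and $R\le f^*\nu$ by Theorem 1(1). For a fibration map, $f^*\nu=f^*B\nu=B_Xf^*\nu$, hence $f^*\nu\le\nu B_X$. The second statement is Theorem 1(2). ∎

**Corollary 2.** *Let $F$ be a finitary functor on $\mathsf{Set}$ and $\overline F$ any pointed fibration map on $\mathsf{Pred}$ or $\mathsf{Rel}$. If $\nu$ is closed in the final model, then $C$ is sound in every model.*

*Proof.* Here $c_\omega=\nu$, by the following argument from [11]. Any two elements of $FZ$ come from $FY$ for some finite $Y\subseteq Z$. Membership of such an element or pair in $\overline FP$ depends only on the restriction of $P$ to $Y$. The fibre above $Y$ is finite, so $B$ preserves meets of decreasing $\omega$-chains. ∎

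This covers the operator of Section 1.2. It also covers divergence of finitely branching systems, with any notion of context that preserves divergence.

**Example 1.** Let $FX=1+X^{\mathbb N}$ and $\overline FP=\{(x_n)_n\mid\exists n.\ x_n\in P\}$. Then $\nu$ consists of the trees with an infinite branch, while $B^{\omega+1}\top$ also contains well-founded trees of large rank. For this divergence predicate, congruence does not imply soundness.

**Example 2.** Pointedness cannot be dropped. Take $FX=\{0,1\}\times X$, the identity law, and
$$\overline FR=\{((0,x),(1,y))\mid x\mathrel Rx\},\qquad\overline TR=\{(x,x)\mid\exists y.\ x\mathrel Ry\}.$$
Then $\nu=B^2\top=\emptyset$ is closed, but $\{(0^\omega,1^\omega)\}$ is an invariant up to $C$.

### 3.2 Completeness of the Lifting Theorem

The law (4) depends only on $F$ and $z_0$. With a different lifting of $T_0$, it subsumes every compatible technique.

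**Theorem 2.** *Let $\mathcal B=\mathsf{Set}$, and let $\overline F$ be a pointed fibration map with $c_\omega=\nu$. There is a lifting $\overline{T_0}$ to which $\lambda_0$ lifts, and whose contextual closure $C_0$ is the companion of $B$. For any law and any lifting $\overline T$, we have $C\le C_0$ if and only if $\nu$ is closed.*

The proof is in Appendix A.

## 4. Simulation Games

Section 3 does not apply to weak bisimilarity, where the defender may look arbitrarily far ahead. Nor does it give soundness for similarity under infinite branching. In both cases, however, the challenger moves one step at a time, and we now exploit this.

Fix a model $(X,\alpha,\xi)$. We assume that $\mathcal E_X$ has a monotone associative operation $\otimes$ with unit $\Delta$, and a monotone involution $(-)^\circ$ with $(R\otimes S)^\circ=S^\circ\otimes R^\circ$, satisfying the modular law
$$(R\otimes S)\wedge U\le R\otimes\bigl(S\wedge(R^\circ\otimes U)\bigr).$$
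Preorders, symmetric elements and equivalences are defined as for relations. We further assume that

- $\Delta\le B\Delta$, and both $B$ and $C$ commute with $(-)^\circ$;
- $C(R\otimes S)\le CR\otimes CS$;
- $C$ is $B$-respectful.

The lifting $\overline F$ is now only auxiliary. In $\mathsf{Rel}$, take for $\otimes$ composition in diagrammatic order, and take the canonical liftings of $F$ and $T$. Then these assumptions hold for *every* law and model (see [4, Sections 4.2–4.4 and 6] and [19]).

**Definition 1.** A *game* is a function $s(R)=BR\otimes K$, with $\Delta\le K$, such that
$$s(R)\otimes S\le s(R\otimes S)\qquad\text{whenever }S\le s(S). \tag{6}$$
An element $S\le s(S)$ is a *simulation*. *Similarity* is ${\precsim}=\nu s$. *Bisimilarity* is ${\approx}=\nu w$, where $w(R)=s(R)\wedge s(R^\circ)^\circ$.

In the examples, $x\mathrel Ky$ says that every transition of $x$ is available to $y$ as an answer. Note that $B\le s$ and $K\le s(\Delta)$. Simulations include $\Delta$ and are closed under joins and, by (6), under $\otimes$. Hence $\approx$ is an equivalence, and it is the greatest symmetric simulation.

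**Definition 2.** A game has *padding* if, for every simulation $S$ that is a preorder above $\approx$, there is $S'\le S$ with
$$S\le{\approx}\otimes S'\qquad\text{and}\qquad S'\le BS'\otimes{\approx}.$$

Padding is a property of the game alone and does not involve the law. For weak bisimilarity it will come from adding idle loops to the challenger.

### 4.1 Soundness of Contextual Closure

A *stratum* is a closed equivalence $E\ge{\approx}$ with $BE\le E$. Strata are closed under arbitrary meets. For a stratum $E$, put
$$E_0=E,\qquad E_{i+1}=E\wedge s(E_i),$$
taking meets at limit ordinals. This sequence decreases to the greatest simulation $S_E$ below $E$, which is a preorder above $\approx$ and satisfies $S_E=E\wedge s(S_E)$.

A monotone function $A$ is *stratified* if $AE_i\le E_i$ for all strata $E$ and all ordinals $i$. Stratified functions are closed under composition and joins. Preservation of approximants is the criterion of Parrow and Weber [15]. We apply it to simulations inside an equivalence, as in the nested simulations of Groote and Vaandrager [10], because the approximants of $w$ need not be preserved (Section 5.2).

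**Theorem 3.** *Let $s$ be a game.*

1. *If $\precsim$ is closed, then $C$ is sound for $s$.*
2. *Suppose that $s$ has padding and $\approx$ is closed. Then $C$ is stratified, and for every stratified $A$, every symmetric $R\le s(AR)$ lies below $\approx$. In particular, $C$ is sound for $w$.*

The proof uses three lemmas, in which $E$ is an arbitrary stratum.

**Lemma 1.** *Let $M$ be closed, with $\Delta\le M\le E$. Put $P_0=E$ and $P_{i+1}=BP_i\otimes M$, taking meets at limits. This sequence is decreasing and consists of closed elements.*

*Proof.* We have $P_1\le E\otimes E\le P_0$, so the sequence decreases. In particular $BP_i\le P_{i+1}\le P_i$. If $P_i$ is closed, then
$$CP_{i+1}\le C(P_i\wedge BP_i)\otimes CM\le BCP_i\otimes M\le P_{i+1}.$$
Limit stages are meets of closed elements. ∎

**Lemma 2.** *For all $i$, we have $E_i\otimes S_E\le E_i$ and $E_{i+1}=BE_i\otimes S_E$. Consequently, if $S_E$ is closed, then so is every $E_i$.*

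*Proof.* The first claim follows by induction from (6) and transitivity of $E$. It gives
$$BE_i\otimes S_E\le s(E_i)\otimes S_E\le s(E_i\otimes S_E)\le s(E_i).$$
Since also $BE_i\le E$, we get $BE_i\otimes S_E\le E_{i+1}$.

Conversely, $(BE_i)^\circ\otimes E\le E$, so the modular law yields
$$E_{i+1}=(BE_i\otimes K)\wedge E\le BE_i\otimes(K\wedge E).$$
Moreover $K\wedge E\le s(\Delta)\wedge E\le s(S_E)\wedge E=S_E$. The last claim is Lemma 1 with $M=S_E$. ∎

**Lemma 3.** *If $s$ has padding and $\approx$ is closed, then $S_E$ is closed.*

*Proof.* Apply Lemma 1 with $M={\approx}$. The sequence converges to a closed $P$ with $P=BP\otimes{\approx}$, and $P$ is the greatest $Q\le E$ with $Q\le BQ\otimes{\approx}$. We have $P\otimes{\approx}\le P$, and so
$$P\le s(P)\otimes{\approx}\le s(P\otimes{\approx})\le s(P).$$
Thus $P\le S_E$. Padding applied to $S_E$ provides an $S'$, which lies below $P$ by maximality. Hence
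$$S_E\le{\approx}\otimes S'\le{\approx}\otimes P\le S_E .$$
So $S_E$ is a composite of two closed elements, and is closed. ∎

*Proof of Theorem 3.* We use the following observation. Suppose that $R\le E$, that $R\le s(AR)$, and that $AE_i\le E_i$ for all $i$. Then $R\le E_i$ for all $i$ by induction, so $R\le S_E$.

(1) Take $E=\top$, for which $S_E={\precsim}$. By Lemma 2, the observation applies with $A=C$.

(2) By Lemmas 2 and 3, $C$ is stratified. Let $A$ be stratified and let $R\le s(AR)$ be symmetric. Let $E$ be the *least* stratum above $R$. The observation gives $R\le S_E$, hence
$$R\le E':=S_E\wedge S_E^\circ .$$
The element $E'$ is an equivalence above $\approx$. It is closed by Lemma 3. It satisfies $BE'\le E'$, because $BS_E\le E\wedge s(S_E)=S_E$. So $E'$ is a stratum, and minimality gives $E\le E'\le S_E\le E$. Thus $E$ is a symmetric simulation, and $R\le E\le{\approx}$.

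Finally, if $R\le w(CR)$, then $R\vee R^\circ\le sC(R\vee R^\circ)$, and the above applies. ∎

### 4.2 Combining Techniques

The constant function $\approx$ is stratified. So is $(-)\otimes{\approx}$, by Lemma 2. This is the familiar use of bisimilarity on the defender's side [18, 21].

Every $s$-respectful $A$ with $AE\le E$ for all strata is also stratified. Indeed, if $AE_i\le E_i$, then
$$AE_{i+1}\le AE\wedge A(E_i\wedge sE_i)\le E\wedge sAE_i\le E_{i+1}.$$
Under the hypotheses of Theorem 3(2), all these functions may therefore be combined freely with $C$.

## 5. Examples

We now work in $\mathsf{Rel}$ with canonical liftings. For a GSOS specification, $C$ is the usual closure under contexts with any number of holes.

### 5.1 Weak bisimulation up to context

Let $H$ be an accessible functor on $\mathsf{Set}$ that preserves weak pullbacks. Let $\iota\colon\mathrm{Id}\Rightarrow H$ be a natural transformation, describing idle steps. Let $F=\mathcal P_\kappa H$, where $\kappa$ is an infinite regular cardinal and $\mathcal P_\kappa$ forms subsets of size less than $\kappa$. We write $x\to h$ for $h\in\xi(x)$.

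For $R\subseteq X\times Y$, let $\widehat HR\subseteq HX\times HY$ be the canonical lifting. It preserves composition, converse and graphs of functions. Moreover, $x\mathrel Ry$ implies $\iota(x)\mathrel{\widehat HR}\iota(y)$.

**Definition 3.** A *saturation* assigns to each $F$-coalgebra $X$ a relation ${\rightsquigarrow}\subseteq X\times HX$, subject to the conditions below. For a relation $R$ between two coalgebras, let $s(R)$ consist of the pairs $(x,y)$ such that every $x\to h$ has an answer $y\rightsquigarrow h'$ with $h\mathrel{\widehat HR}h'$. We require:

- (W1) $x\rightsquigarrow\iota(x)$, and $x\to h$ implies $x\rightsquigarrow h$;
- (W2) $x\to\iota(y)$ and $y\to h$ imply $x\rightsquigarrow h$;
- (W3) if $S\subseteq s(S)$, $x\mathrel Sy$ and $x\rightsquigarrow h$, then $y\rightsquigarrow h'$ for some $h'$ with $h\mathrel{\widehat HS}h'$.

The function $w$ and the relation $\approx$ are obtained from $s$ as in Definition 1.

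For labelled transition systems, take $H=L\times\mathrm{Id}$ and $\iota(x)=(\tau,x)$. The usual weak transitions form a saturation, and $\approx$ is weak bisimilarity. Forbidding $\tau$-steps after a visible action gives another saturation, and delay bisimilarity. In both cases (W3) follows by induction on the length of a path. Appendix B describes a saturation for probabilistic automata.

**Theorem 4.** *Consider any saturation and any law for $F$. If $\approx$ is closed in the final model, then in every model $\approx$ is closed and $C$ is sound for $w$.*

*Proof.* We check the hypotheses of Theorem 3(2) on $Z$. The passage to other models is in Appendix B. Since $\zeta$ is bijective, any set of fewer than $\kappa$ elements of $HZ$ is the set of transitions of a state. Two states are related by $BR$ when each transition of either is matched, through $\widehat HR$, by a transition of the other.

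Put $K=s(\Delta)$. Then $\Delta\subseteq K$ by (W1), and clearly $BR\otimes K\subseteq s(R)$. Conversely, let $(x,y)\in s(R)$. Choose one answer for each transition of $x$, and let $\hat y$ be the state whose transitions are these answers. Then $x\mathrel{BR}\hat y\mathrel Ky$. Condition (6) follows from (W3). So $s$ is a game.

For padding, let $e\colon Z\to Z$ be the coalgebra morphism from $z\mapsto\zeta(z)\cup\{\iota(z)\}$ to $\zeta$. The transitions of $e(z)$ are $\iota(e(z))$ and the $He(h)$ with $z\to h$. By (W1), the graph of $e$ and its converse are simulations, so $z\approx e(z)$.

Let $S$ be a simulation and a preorder containing $\approx$. Put
$$S'=\{(e(x),y)\mid x\mathrel Sy\}.$$
Then $S'\subseteq S\subseteq{\approx}\otimes S'$. Given $x\mathrel Sy$, choose for each $x\to h$ an answer $y\rightsquigarrow h'$ with $h\mathrel{\widehat HS}h'$. Let $\tilde y$ be the state whose transitions are these $h'$ together with $\iota(y)$. We have
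$$He(h)\mathrel{\widehat HS'}h'\qquad\text{and}\qquad\iota(e(x))\mathrel{\widehat HS'}\iota(y),$$
so $e(x)\mathrel{BS'}\tilde y$. Every transition of $\tilde y$ is a weak transition of $y$. By (W2), every transition of $y$ is a weak transition of $\tilde y$. Hence $\tilde y\approx y$, and $S'\subseteq BS'\otimes{\approx}$. ∎

**Corollary 3.** *Consider an abstract GSOS specification for $\mathcal P_\kappa(L\times\mathrm{Id})$, and let $\approx$ be weak or delay bisimilarity. The following are equivalent:*

1. *$\approx$ is a congruence in the final model;*
2. *$\approx$ is a congruence in every model;*
3. *bisimulation up to context is sound in every model.*

*For weak bisimilarity, they imply that every symmetric $R\subseteq s({\gtrsim}\otimes CR\otimes{\approx})$ is contained in $\approx$, where $\gtrsim$ is expansion [1, 21].*

*Proof.* Theorem 4 shows that (1) implies (2) and (3), and clearly (2) implies (1).

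Assume (3). If there is no visible label, then $\approx$ is total. Otherwise let $a$ be visible. Since $R\subseteq CR$ for all $R$, the relation
$${\approx}\cup\{(a.u,\,a.v)\mid(u,v)\in C({\approx})\}$$
on $Z$ is a bisimulation up to context. So $a.u\approx a.v$ for each $(u,v)\in C(\approx)$. This gives silent paths from $v$ to some $v'\approx u$, and from $u$ to some $u'\approx v$. Hence ${\approx}\cup\{(u,v),(v,u)\}$ is a bisimulation, and $u\approx v$.

Expansion is treated in Appendix B. ∎

**Example 3.** Congruence on closed terms alone is not enough. Let $f(z)\xrightarrow b0$ when $z$ has both an $a$- and a $\tau$-transition. Take the constant $0$ and four constants with the following transitions (prefix and sum are only notation):
$$x=a.f(x)+\tau.x_1+\tau.0,\qquad x_1=a.f(x),\qquad y=\tau.y_1+\tau.0,\qquad y_1=a.f(y).$$
Only $x$ triggers the rule for $f$, and no other closed term is weakly bisimilar to $x$. So $\approx$ is a congruence on closed terms. The relation $\{(x,y),(x_1,y_1),(0,0)\}$ is a weak bisimulation up to context, although $x$ has the weak trace $ab$ and $y$ does not.

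### 5.2 Soundness without compatibility

**Proposition 1.** *There is a finite GSOS specification for which weak bisimilarity is a congruence in every model, while on the final model $C$ lies below no $w$-respectful function, and in particular below no compatible one.*

In the example, given in Appendix C, an operator forces the defender to run its argument ahead before answering. The contextual closure then fails to preserve $w^2\top$. It is sound nonetheless, by Corollary 3.

### 5.3 Branching bisimilarity

In the branching game on $R$, a challenge $x\xrightarrow lx'$ is answered by $y\xrightarrow{\tau}{}^{*}\,y''\xrightarrow ly'$ with $x\mathrel Ry''$ and $x'\mathrel Ry'$, and symmetrically. If $l=\tau$, one may also take $y'=y''$. The $\eta$-game further allows $\tau$-steps after the $l$-step. Up to context is sound for these games in the simply cool formats [8], but Corollary 3 does not extend to them.

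**Proposition 2.** *There is a finite GSOS specification for which branching and $\eta$-bisimilarity are congruences in every model, while bisimulation up to context is unsound for both in the final model.*

The example, also in Appendix C, exploits the condition $x\mathrel Ry''$, which allows a context to be removed although $x$ has not moved.

## 6. Directions for future work

The counterexample for Proposition 2 uses a state satisfying $x=f(x)$. On closed terms it therefore refutes up to context only in combination with up to strong bisimilarity. We do not know whether congruence in all models suffices for branching bisimulation up to context alone on closed terms.

Theorem 1(2) uses infinitary operations, so restricted classes of laws may admit a better bound than $Bc_\omega$. Theorem 3 relies on the modular law, which fails for real-valued distances composed by addition. An analogue for weak behavioural metrics would need another proof of Lemma 2.

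## A. Proofs for Section 3

*Proof of Theorem 2.* Recall that $c_n=B^n\top$. For $R\in\mathcal E_X$, call $(k,h,m)$ a *generator for $R$* if $k,m\in\mathbb N$, $h\colon Z\to F^kX$, and
$$h^*\overline F^{\,k}R\not\le c_{k+m+1}.$$
Define
$$\overline{T_0}R=\textstyle\coprod_{\mathrm{in}}\nu\ \vee\ \bigvee\bigl\{\coprod_{j_{k,h}}c_m\bigm|(k,h,m)\text{ is a generator for }R\bigr\}.$$
If $f\colon R\to S$, then $h^*\overline F^{\,k}R\le(F^kf\circ h)^*\overline F^{\,k}S$. So $f$ sends generators to generators, and $\overline{T_0}$ is a lifting.

We check $\lambda_0\colon\overline{T_0}\,\overline FR\to\overline F\,\overline{T_0}R$ on each term of the join. For the first term, use
$$F\mathrm{in}\circ\zeta\colon\nu\to\overline F\nu\to\overline F\,\overline{T_0}R. \tag{7}$$
Let $(k,h,m)$ be a generator for $\overline FR$. If the test in (4) fails, precompose (7) with $r_0\colon c_m\to\nu$. Suppose that it succeeds. Since $F^{k+1}{!}\colon\overline F^{\,k+1}R\to W_{k+1}$, we get $h^*\overline F^{\,k+1}R\le c_{k+1}$, which forces $m\ge1$. Then $(k+1,h,m-1)$ is a generator for $R$, and
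$$Fj_{k+1,h}\circ\zeta\colon c_m\to\overline Fc_{m-1}\to\overline F\,\overline{T_0}R .$$
So $\lambda_0$ lifts, and $C_0$ is compatible by the lifting theorem.

Formula (5) was obtained without separation. It gives $C_0R\ge\nu$ for every $R\in\mathcal E_Z$. Applied to the generator $(0,\mathrm{id},m)$, it gives $C_0R\ge c_m$ whenever $R\not\le c_{m+1}$.

Now let $A$ be monotone with $Ac_n\le c_n$ for all $n$. If $R\le c_\omega$, then $AR\le c_\omega=\nu\le C_0R$. Otherwise there is a greatest $m$ with $R\le c_m$, and $AR\le c_m\le C_0R$. Hence $A\le C_0$.

By (1), this applies to every compatible $A$, so $C_0$ is the companion. By Theorem 1(1), it applies to $C$ when $\nu$ is closed. Conversely, $C\le C_0$ gives $C\nu\le C_0\nu\le\nu$. ∎

## B. Details on Saturations

**From the final model to all models.** Let $f\colon X\to Z$ be the morphism from a model, identified with its graph. By (W1), $f$ and $f^\circ$ are simulations. By (W3), simulations compose. Hence $x\approx y$ if and only if $f(x)\approx f(y)$.

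Write $R^f$ for the image of $R$ under $f\times f$. Then
$$(CR)^f\subseteq C(R^f),\qquad(sR)^f\subseteq s(R^f),\qquad(R\otimes S)^f\subseteq R^f\otimes S^f. \tag{8}$$
The first inclusion holds because $f$ is an algebra morphism. For the second, every transition of $f(x)$ has the form $Hf(h)$ with $x\to h$, and $y\rightsquigarrow h'$ implies $f(y)\rightsquigarrow Hf(h')$ by (W3). The third is immediate.

So $\approx$ is closed on $X$ if it is closed on $Z$, and the image of a bisimulation up to context is again one. This completes the proof of Theorem 4.

**Expansion.** We use two properties of $D={\gtrsim}$. First, $D\subseteq{\approx}$. Second, if $x\mathrel D\hat x$ and $x\xrightarrow lx'$, then $x'\mathrel D\hat x'$ for some $\hat x'$ such that either $\hat x\xrightarrow l\hat x'$, or $l=\tau$ and $\hat x'=\hat x$. Both properties pass to $D^f$, so by (8) we may work in $Z$.

The first property gives $D\otimes E\subseteq E$ for every stratum. The second makes $D\otimes(-)$ an $s$-respectful function. Indeed, let $x\mathrel D\hat x$ and $(\hat x,y)\in R\cap sR$. Then $y$ answers a challenge of $x$ by answering the step of $\hat x$, or by idling if $\hat x$ does not move. By Section 4.2, the function $R\mapsto D\otimes CR\otimes{\approx}$ is stratified, and Theorem 3(2) applies.

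**Probabilistic automata.** Let $H=L\times\mathcal D$, where $\mathcal D$ forms finitely supported distributions, and let $\iota(x)=(\tau,\delta_x)$. We use the finite-depth version of the weak combined transitions of [22]. It is the least relation that satisfies (W1), is closed under finite convex combinations of transitions with the same source and label, and is closed under the following rule. If $x\rightsquigarrow(l,\mu)$ and $u\rightsquigarrow(l',\mu_u)$ for all $u$ in the support of $\mu$, where $l$ or $l'$ is $\tau$, then
$$x\rightsquigarrow\Bigl(ll',\sum_u\mu(u)\mu_u\Bigr).$$
Here $\tau$ is the unit for concatenation.

Condition (W2) is an instance of this rule. We prove (W3) by induction on derivations. The base cases are immediate, and convex combinations are matched by combining couplings.

For the displayed rule, induction gives $y\rightsquigarrow(l,\mu')$ and a coupling $\gamma$ of $\mu$ and $\mu'$ supported in $S$. For each $(u,v)$ in the support of $\gamma$, it also gives $v\rightsquigarrow(l',\mu_{uv})$, with $\mu_u$ and $\mu_{uv}$ coupled within $S$. Combine these transitions of $v$ with weights $\gamma(u,v)/\mu'(v)$ and apply the rule. The resulting distribution $\sum\gamma(u,v)\mu_{uv}$ is coupled within $S$ to $\sum\gamma(u,v)\mu_u=\sum\mu(u)\mu_u$, as required.

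## C. Details on the Counterexamples

Call a state *live* if it can perform $b$ after finitely many $\tau$-steps. Liveness is invariant under weak bisimilarity. All case distinctions below concern only the initial actions of arguments, so they can be expressed by finitely many GSOS rules.

*Proof of Proposition 1.* Take constants $0$ and $\mathbf b\xrightarrow b0$, and binary operators $g,h_0,h_1,h_2$. The rules for $g$ are
$$g(u,v)\xrightarrow\tau g(u,u),\qquad\frac{v\xrightarrow\tau v'}{g(u,v)\xrightarrow\tau g(u,v')},\qquad\frac{v\xrightarrow bv'}{g(u,v)\xrightarrow b0}.$$
Writing $m=g(u,v)$, the transitions of $h_j(u,v)$ are as follows.

- If $v$ has a $b$-transition, then $h_j(u,v)\xrightarrow c\mathbf b$.
- Otherwise, if $j>0$ and $v$ has a $\tau$-transition, then $h_j(u,v)\xrightarrow\tau h_{j-1}(m,v')$ for each $v\xrightarrow\tau v'$.
- In the remaining cases, $h_j(u,v)\xrightarrow cg(m,m)$.

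In the final model, $g(u,v)$ is weakly bisimilar to $b.0$ if $u$ is live, to $b.0+\tau.0$ if only $v$ is live, and to $0$ otherwise. By induction on $j$, the state $h_j(u,v)$ is weakly bisimilar to $c.b.0$ if $u$ or $v$ is live, and to $c.0$ otherwise. For the second clause, note that $m$ or $v'$ is live exactly when $u$ or $v$ is. So $\approx$ is a congruence in the final model, and hence in every model.

The pairs $(0,0)$ and $(0,\tau.\tau.b.0)$ belong to $w^2\top$. Now $h_2(0,0)$ has a $c$-transition to a state that is not live. On the other hand, $h_2(0,\tau.\tau.b.0)=\tau.\tau.c.b.0$, and its only answer leads to $b.0$. The resulting pair is not in $w\top$. Thus $C(w^2\top)\not\subseteq w^2\top$, and (1) excludes every respectful function above $C$. ∎

*Proof of Proposition 2.* Take unary operators $f,g$ and constants $0,\mathbf a,x,y$ with transitions
$$\mathbf a=a.0,\qquad x=a.0+b.0+\tau.\mathbf a,\qquad y=b.0+\tau.f(y).$$
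Call $z$ *ready* if it has both an $a$- and a $b$-transition. Both $f(z)$ and $g(z)$ always have the transitions $\xrightarrow a0$ and $\xrightarrow\tau\mathbf a$. Their other transitions are as follows.

- $g(z)\xrightarrow\tau g(z')$ for each $z\xrightarrow\tau z'$, and $g(z)\xrightarrow b0$ if $z$ has a $b$-transition.
- If $z$ is ready, then $f(z)\xrightarrow b0$.
- If $z$ is not ready, then $f(z)\xrightarrow\tau f(z')$ for each $z\xrightarrow\tau z'$, and $f(z)\xrightarrow\tau g(z)$ if $z$ has an $a$-transition.

*Congruence.* In any model, $g(z)$ is live exactly when $z$ is. The state $f(z)$ is live exactly when $z$ has the following property $\Phi$: it silently reaches a live state that has an $a$-transition. To see that $\Phi$ suffices, follow such a path until its first ready state or, if there is none, until its end, and then pass to $g$.

Liveness and $\Phi$ are invariant under $\eta$-bisimilarity. For $\Phi$, this holds because the state from which an $a$-challenge is answered is equivalent to the challenger, and so is live.

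Relate each state of the form $f(z)$ or $g(z)$ to $x$ if it is live, and to $\mathbf a$ otherwise. Together with the identity, this is a branching bisimulation. Indeed, the $\tau$-successors of such a state are of the same form or equal to $\mathbf a$, and a silent path to a $b$-transition passes only through live states. Hence $f$ and $g$ send $\eta$-bisimilar arguments to branching bisimilar results. As branching bisimilarity is contained in $\eta$-bisimilarity, both are congruences.

*The states $x$ and $y$ are inequivalent.* Consider the terms obtained from $\mathbf a$ and $f(y)$ by applying $f$ and $g$ any number of times. Since $y$ has no $a$-transition, structural induction shows that none of these terms has a $b$-transition, and that their $\tau$-successors are again such terms. So $f(y)$ is not live, and $y$ fails $\Phi$. As $x$ satisfies $\Phi$, the two states are not $\eta$-bisimilar.

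*They are bisimilar up to context.* Since $x$ is ready, $f(x)=x$ in the final model. Let $R=\Delta\cup\{(x,y),(y,x)\}$. Then $CR$ contains $(x,f(y))$ and its converse. The $b$-transitions of $x$ and $y$ match directly. The challenges $x\xrightarrow a0$ and $x\xrightarrow\tau\mathbf a$ are answered through the intermediate state $f(y)$. The challenge $y\xrightarrow\tau f(y)$ is answered by $x$ without moving. So $R$ is a branching bisimulation up to context, and therefore also an $\eta$-bisimulation up to context. ∎
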